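\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem \ref{thma}}
\newtheorem*{cora}{Corollary \ref{cora}}
\newtheorem*{thmb}{Theorem \ref{thmb}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{thm}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathbf{R}\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\H{\mathrm{H}}
\def\P{\mathrm{P}}
\def\I{\mathrm{I}}
\def\D{\mathrm{D}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\depth{\operatorname{depth}}
\def\edim{\operatorname{edim}}

\begin{document}

\title{Modules whose derived dual is the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring with residue field $k$.
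Liu and Lyle asked whether $R$ must be Artinian Gorenstein if a finitely generated module $N$ satisfies $\Hom_R(N,R)\cong k$ and $\Ext_R^{>0}(N,R)=0$, and they proved this when $R$ and $N$ are graded.
We give an affirmative answer, over every local ring, when the Betti numbers of $N$ have polynomial growth.
We also give one, for every $N$, when $R$ is the local ring of a Koszul algebra of embedding dimension at most five.
The general case is left open.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $R$ is a commutative Noetherian local ring, $\m$ is its maximal ideal and $k=R/\m$.
Modules over local rings are finitely generated, except for those occurring in injective resolutions and in constructions with DG algebras.

A module $M$ is called an infinite syzygy if there is an exact sequence
$$
0\to M\to G^0\to G^1\to G^2\to\cdots
$$
with each $G^i$ free.
Over an Artinian Gorenstein ring every module has this property.
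Iyengar asked whether, conversely, $R$ is Artinian Gorenstein as soon as $k$ is an infinite syzygy.
Liu and Lyle \cite{LL} have recently shown that the answer is negative.
Their examples are Koszul algebras of dimension one and embedding dimension four.

The most direct way to obtain such a sequence for $k$ would be to dualize a free resolution.
This leads to the following question, which is left open in \cite{LL}.

\begin{ques}[Liu--Lyle]\label{ll}
Let $N$ be an $R$-module with $\Hom_R(N,R)\cong k$ and $\Ext_R^i(N,R)=0$ for all $i>0$.
Is $R$ then Artinian Gorenstein?
\end{ques}

The answer is affirmative if $N$ has finite G-dimension, because $k$ then has finite G-dimension too.
However, Jorgensen and \c{S}ega \cite{JS} found modules $M$ of infinite G-dimension with $\Ext_R^{>0}(M,R)=0$, even with bounded Betti numbers.
So this observation does not settle the question for any prescribed rate of growth.
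The closest earlier result is the following one from \cite{LL}, whose proof uses the gradings of both the ring and the module.

\begin{thm}[Liu--Lyle]
Let $P$ be a positively graded algebra over $k$, and let $N$ be a finitely generated graded $P$-module.
If $\Hom_P(N,P)$ is a shift of $k$ and $\Ext_P^i(N,P)=0$ for all $i>0$, then $P$ is Artinian Gorenstein.
\end{thm}

We do not settle Question \ref{ll} in full.
We answer it in two cases in which $N$ carries no grading.
It costs nothing to allow positive depth, so we call $N$ a \emph{predual of $k$} if $\bigoplus_i\Ext_R^i(N,R)$ has length one.
Our first result holds over an arbitrary local ring.

\begin{thma}
The following are equivalent:
\begin{enumerate}
\item[$(1)$] $R$ is a complete intersection;
\item[$(2)$] $k$ has a predual of finite complexity;
\item[$(3)$] there is an $\m$-primary ideal $I$ such that $R/I$ has finite complexity, $\Ext_R^i(R/I,R)$ is nonzero for only one $i$, and this module has a direct summand isomorphic to $k$.
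\end{enumerate}
The module in $(2)$ is necessarily isomorphic to $k$, and the ideal in $(3)$ is necessarily $\m$.
\end{thma}

In depth zero this reads as follows.

\begin{cora}
Let $N$ be as in Question \ref{ll}.
If the Betti numbers of $N$ are bounded by a polynomial, then $R$ is an Artinian complete intersection and $N\cong k$.
\end{cora}

Our second result puts no condition on $N$.
It applies in particular to the local rings of the examples in \cite{LL}.

\begin{thmb}
Let $R$ be the localization of a Koszul algebra at its irrelevant maximal ideal, and assume $\edim R\le5$.
If $k$ has a predual, then $R$ is Gorenstein.
\end{thmb}

Both theorems start from the fact that a predual of $k$ is a quotient ring $S$ of $R$ such that $R\to S$ is large in the sense of Levin \cite{Levin}.

The paper is arranged in the following way.

Section 2 collects what we need about large homomorphisms and acyclic closures.

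In Section 3 we prove the largeness statement just mentioned, and we compute the Bass series of a ring over which $k$ has a predual.

In Section 4 we show that the minimal resolution of a large Artinian quotient of finite complexity is built from finitely many variables.

In Section 5 we deduce that this resolution is self-dual up to quasi-isomorphism, and we prove Theorem \ref{thma} and Corollary \ref{cora}.

In Section 6 we obtain a functional equation for preduals over Koszul algebras, and we prove Theorem \ref{thmb}.

\section{Basic results on large homomorphisms}

For an $R$-module $M$ we put $\beta_i^R(M)=\dim_k\Tor_i^R(M,k)$, and we write
$$
\P_M^R(u)=\sum_{i\ge0}\beta_i^R(M)\,u^i,\qquad
\I_R(u)=\sum_{i\ge0}\dim_k\Ext_R^i(k,R)\,u^i
$$
for the Poincar\'e series of $M$ and the Bass series of $R$.
The module $M$ has \emph{finite complexity} if $\beta_i^R(M)$ is bounded above by a polynomial in $i$.
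By theorems of Tate and Gulliksen, $k$ has finite complexity if and only if $R$ is a complete intersection; see \cite{Gulliksen} and \cite[Section 8.1]{Avramov}.

\begin{defn}
Let $I\subseteq\m$ be an ideal and $S=R/I$.
The homomorphism $R\to S$ is \emph{large} if the natural map $\Ext_S(k,k)\to\Ext_R(k,k)$ is injective, or equivalently, if $\Tor^R(k,k)\to\Tor^S(k,k)$ is surjective.
\end{defn}

We recall Tate's adjunction of variables; details are in \cite[Chapter 6]{Avramov}.
DG algebras are nonnegatively graded and strictly graded-commutative, and DG modules are right modules.
Let $z$ be a cycle in a DG algebra $A$.
Then $A\langle x\rangle$ denotes the DG algebra obtained by adjoining a variable $x$ of degree $|z|+1$ with $\partial x=z$.

If $|x|$ is odd, then $A\langle x\rangle=A\oplus xA$, and for each $i$ there is an exact sequence
\setcounter{equation}{0}
\begin{equation}\label{odd}
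\H_{i-|z|}(A)\xrightarrow{z}\H_i(A)\to\H_i(A\langle x\rangle)\to\H_{i-|z|-1}(A)\xrightarrow{z}\H_{i-1}(A).
\end{equation}
If $|x|$ is even, then $A\langle x\rangle=\bigoplus_{n\ge0}x^{(n)}A$ with $\partial x^{(n)}=x^{(n-1)}z$.
In this case there is an exact sequence of complexes
\begin{equation}\label{even}
0\to A\to A\langle x\rangle\to\Sigma^{|x|}A\langle x\rangle\to0.
\end{equation}
In both cases $A\langle x\rangle$ is semifree over $A$, so $\Hom_A(A\langle x\rangle,-)$ preserves quasi-isomorphisms.

An \emph{acyclic closure} of $R\to S$ is constructed as follows.
One first adjoins to $R$ variables of degree one whose boundaries minimally generate $I$.
Then, for $n=1,2,\dots$ in turn, one adjoins variables of degree $n+1$ whose boundaries minimally generate the $n$th homology of the algebra obtained so far.
The result is a free resolution of $S$ over $R$, with finitely many variables in each degree.

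\begin{prop}\label{levin}
Suppose that $R\to S$ is large.
\begin{enumerate}
\item[$(1)$] One has $\P_k^R(u)=\P_S^R(u)\,\P_k^S(u)$.
\item[$(2)$] An acyclic closure $F$ of $R\to S$ satisfies $\partial F\subseteq\m F$.
In other words, it is a minimal free resolution of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion is contained in \cite[Theorem 1.1]{Levin}.
The second is a theorem of Avramov and Rahbar-Rochandel; see \cite[Theorem 2.5]{Levin}.
\end{proof}

\section{Preduals of the residue field}

We begin by showing that a predual of $k$ is a quotient ring of $R$.

\begin{lem}\label{cyclic}
Let $N$ be a predual of $k$, and put $t=\depth R$.
Then $N\cong R/I$ for an $\m$-primary ideal $I$, and $\Ext_R^t(N,R)\cong k$.
\end{lem}

\begin{proof}
Let $\p$ be a prime ideal in the support of $N$.
A nonzero module over a local ring has finite grade, so $\Ext_R^i(N,R)_\p\ne0$ for some $i$.
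This forces $\p=\m$.
Thus $N$ is a nonzero module of finite length, and its grade is $t$.
Hence $\Ext_R^t(N,R)\cong k$.

As $\m N$ has finite length, we have $\Ext_R^{t-1}(\m N,R)=0$.
Therefore $\Ext_R^t(N/\m N,R)$ embeds in $k$.
Since $\Ext_R^t(k,R)\ne0$, the vector space $N/\m N$ has dimension one.
\end{proof}

The next proposition is the basis of everything that follows.
We regard $\Ext_R(k,R)$ as a right module over $\Ext_R(k,k)$ by composition, and hence also as a right module over $\Ext_S(k,k)$.

\begin{prop}\label{large}
Let $I\subseteq\m$ be an ideal and $S=R/I$.
Suppose that $\Ext_R^i(S,R)=0$ for $i\ne t$, and put $E=\Ext_R^t(S,R)$.
\begin{enumerate}
\item[$(1)$] If $k$ is isomorphic to a direct summand of $E$, then $R\to S$ is large.
\item[$(2)$] If $E\cong k$, then $\Ext_R(k,R)$ is a free $\Ext_S(k,k)$-module on one generator of degree $t$.
In particular, $\I_R(u)=u^t\,\P_k^S(u)$.
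\end{enumerate}
\end{prop}

\begin{proof}
By assumption $\RHom_R(S,R)\cong\Sigma^{-t}E$ in the derived category $\D(S)$.
Adjunction therefore gives isomorphisms
\begin{equation}\label{adj}
\Hom_{\D(S)}(L,\Sigma^iE)\cong\Hom_{\D(R)}(L,\Sigma^{t+i}R),
\end{equation}
which are natural in $L\in\D(S)$ and compatible with shifts.
Let $\iota:k\to E$ be a split monomorphism, and let $\iota':k\to\Sigma^tR$ correspond to it.
For a morphism $\xi:k\to\Sigma^ik$ in $\D(S)$, write $\xi_R$ for its image in $\D(R)$.
By naturality, \eqref{adj} takes $(\Sigma^i\iota)\xi$ to $(\Sigma^i\iota')\xi_R$.

(1) If $\xi_R=0$, then $(\Sigma^i\iota)\xi=0$.
Since $\iota$ splits, we get $\xi=0$.

(2) Here $\iota$ is an isomorphism.
So $\xi\mapsto(\Sigma^i\iota')\xi_R$ is a bijection from $\Ext_S^i(k,k)$ to $\Ext_R^{t+i}(k,R)$ for every integer $i$.
\end{proof}

\section{Large Artinian quotients of finite complexity}

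Throughout this section $I$ is an $\m$-primary ideal, $S=R/I$, and $R\to S$ is assumed to be large.
Let $F$ be an acyclic closure of $R\to S$.
List its variables as $x_1,x_2,\dots$ in nondecreasing order of degree, and put
$$
A_0=R,\qquad A_j=A_{j-1}\langle x_j\rangle,\qquad z_j=\partial x_j\in A_{j-1}.
$$
Let $e$ be the number of variables of degree one.
Then $K=A_e$ is the Koszul complex on the generators $z_1,\dots,z_e$ of $I$.

The graded $R$-module $A_{j-1}$ is a direct summand of $F$.
Hence Proposition \ref{levin}(2) shows that $z_j\in\m A_{j-1}$ for every $j$.
We first draw a consequence of this, using a subcomplex of $K$ which goes back to Serre.

\begin{lem}\label{nil}
For each $j>e$, the class of $z_j$ in $\H(A_{j-1})$ is nilpotent.
\end{lem}

\begin{proof}
Consider the Koszul complex on $z_1T,\dots,z_eT$ over the Rees algebra $R[IT]$.
Its homology is a finitely generated graded module annihilated by the ideal $(IT)$, so it vanishes in all large $T$-degrees.
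Fix such a degree $s>e$.
The component in this degree is the subcomplex $J\subseteq K$ given by $J_i=I^{s-i}K_i$.
Thus $J$ is a DG ideal of $K$ with $\H(J)=0$.

Put $A=A_{j-1}$.
As a graded $K$-module, $A$ is free on the monomials in $x_{e+1},\dots,x_{j-1}$, divided powers included.
Let $A^{\le n}$ be the $K$-span of those monomials which have degree at most $n$.
This is a subcomplex of $A$, and $JA^{\le n}/JA^{\le n-1}$ is a direct sum of shifts of $J$.
It follows that $\H(JA)=0$.

Choose $c$ with $\m^c\subseteq I^s$.
Then the cycle $z_j^c$ lies in $\m^cA\subseteq JA$, so it is a boundary.
\end{proof}

A bound on the Betti numbers immediately limits the number of variables of even degree.
It does not by itself exclude a sparse infinite set of variables of odd degree.
For these we use a parity argument, in the spirit of Gulliksen's work \cite{Gulliksen} on the case $S=k$.

\begin{prop}\label{finite}
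If $S$ has finite complexity over $R$, then $F$ has only finitely many variables.
\end{prop}

\begin{proof}
There are constants $C$ and $d$ such that $\sum_{i\le n}\beta_i^R(S)\le Cn^d$ for all $n\ge1$.
Suppose that $F$ has $c$ variables of even degree, each of degree at most $b$.
Products of their divided powers provide at least $(n/bc)^c$ basis elements of $F$ of degree at most $n$.
Since $F$ is minimal, we get $c\le d$.
Hence there is $j\ge e$ such that all variables $x_l$ with $l>j$ have odd degree.
The corresponding cycles $z_l$ have positive even degree.

Assume that there are infinitely many variables.
We claim that
\begin{equation}\label{parity}
\H_i(A_l)=0\quad\text{for all odd }i\text{ and all }l\ge j.
\end{equation}
This is clear for $i<0$, and we proceed by induction on $i$.
For each $l\ge j$ the integer $i-|z_{l+1}|$ is odd and smaller than $i$.
So \eqref{odd} and the induction hypothesis show that $\H_i(A_l)\to\H_i(A_{l+1})$ is injective.
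The direct limit of these maps is $\H_i(F)$, which is zero.
This proves \eqref{parity}.

By \eqref{odd} and \eqref{parity}, multiplication by $z_{j+1}$ is injective on $\H_i(A_j)$ for every even $i$.
As $\H_0(A_j)=S\ne0$, no power of $z_{j+1}$ is a boundary in $A_j$.
This contradicts Lemma \ref{nil}.
\end{proof}

\begin{cor}\label{bounded}
If $S$ has finite complexity over $R$, then for each $j$ one has $\H_i(A_j)=0$ for $i\gg0$.
\end{cor}

\begin{proof}
For $j\le e$ the complex $A_j$ is bounded.
By Proposition \ref{finite} we have $A_n=F$ for some $n$, and the assertion holds for $j=n$.
Let $e<j\le n$, and suppose that the homology of $A_j$ is bounded.

If $|x_j|$ is even, then \eqref{even} shows that the homology of $A_{j-1}$ is bounded.
If $|x_j|$ is odd, then \eqref{odd} gives an integer $i_0$ such that
$$
z_j:\H_i(A_{j-1})\to\H_{i+|z_j|}(A_{j-1})
$$
is injective for all $i\ge i_0$.
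By Lemma \ref{nil}, we must have $\H_i(A_{j-1})=0$ for all $i\ge i_0$.
Descending induction on $j$ finishes the proof.
\end{proof}

\section{Preduals of finite complexity}

We now dualize the acyclic closure one variable at a time.
For Tate complexes with variables in degrees one and two only, the resulting duality is known from the theory of quasi-complete intersection ideals; see \cite{AHS}.
Corollary \ref{bounded} is what allows us to go on to higher degrees.

\begin{lem}\label{step}
Let $A$ be a DG algebra, and let $B=A\langle x\rangle$ with $\partial x=z$.
If $|x|$ is even, assume that $A$ and $B$ have bounded homology.
Then there are an integer $s$ and a quasi-isomorphism
$$
\Sigma^sB\to\Hom_A(B,A)
$$
of DG $B$-modules.
\end{lem}

\begin{proof}
The action of $B$ on $\Hom_A(B,A)$ is given by $(\varphi b)(b')=\varphi(bb')$.
A cycle $\varphi$ of degree $s$ defines a morphism $\Sigma^sB\to\Hom_A(B,A)$ by $b\mapsto\varphi b$.

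Suppose that $|x|$ is odd, and define $\varphi(a+xa')=a'$.
This is a cycle of degree $-|x|$, and $\varphi,\varphi x$ form an $A$-basis of $\Hom_A(B,A)$.
So the associated morphism is an isomorphism.

Suppose that $d=|x|$ is even.
Let $\chi_n\in\Hom_A(B,A)$ be the coordinate function of $x^{(n)}$.
It has degree $-nd$, and we have
$$
\Hom_A(B,A)=\prod_{n\ge0}\chi_nA,\qquad\partial\chi_n=-\chi_{n+1}z,
$$
where the product is taken in graded modules.
Since $z$ has odd degree, $z^2=0$, and so $\varphi=\chi_0z$ is a cycle of degree $d-1$.
The associated morphism $\theta$ sends $a\in A$ to $\chi_0za$, and it kills $x^{(n)}A$ for all $n>0$.

Let $T=\Hom_A(B,A)\oplus\Sigma^dB$ be the mapping cone of $\theta$.
Put $v_m=x^{(m-1)}\in\Sigma^dB$ for $m\ge1$, and $v_{-n}=(-1)^n\chi_n$ for $n\ge0$.
Then $v_m$ has degree $md$ for every integer $m$, and
$$
T=\prod_{m\le0}v_mA\ \oplus\ \bigoplus_{m>0}v_mA,\qquad
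\partial(v_ma)=v_{m-1}za+v_m\partial a.
$$
For $m\le0$, let $T_{\le m}$ be the subcomplex $\prod_{l\le m}v_lA$.
Choose $h$ such that $\H_i(A)=\H_i(B)=0$ for all $i>h$.

For each $l<m$, the complex $T_{\le m}/T_{\le l}$ has a finite filtration with factors $\Sigma^{pd}A$, where $l<p\le m$.
So its homology vanishes in degrees greater than $md+h$.
The complex $T_{\le m}$ is the inverse limit of these quotients, and the transition maps are surjective.
The Milnor exact sequence now shows that $\H_i(T_{\le m})=0$ for $i>md+h$.

On the other hand, $T/T_{\le m}\cong\Sigma^{(m+1)d}B$.
Therefore $\H_i(T)=0$ whenever $i>(m+1)d+h$.
Letting $m$ tend to $-\infty$, we see that $\H(T)=0$.
Thus $\theta$ is a quasi-isomorphism.
\end{proof}

\begin{prop}\label{dual}
Let $I$ be an $\m$-primary ideal and $S=R/I$.
Suppose that $R\to S$ is large and that $S$ has finite complexity over $R$.
Then
$$
\Ext_R^i(S,R)\cong
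\begin{cases}
S&\text{if }i=\depth R,\\
0&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
We keep the notation of Section 4.
We show by induction on $j$ that there is a quasi-isomorphism $\Sigma^{s_j}A_j\to\Hom_R(A_j,R)$ of DG $A_j$-modules for some integer $s_j$.
For $j=0$ there is nothing to prove.

Let $j>0$.
Applying $\Hom_{A_{j-1}}(A_j,-)$ to the map for $j-1$ and using adjunction, we obtain a quasi-isomorphism
$$
\Sigma^{s_{j-1}}\Hom_{A_{j-1}}(A_j,A_{j-1})\to\Hom_R(A_j,R)
$$
of DG $A_j$-modules.
By Corollary \ref{bounded}, Lemma \ref{step} applies to $A_{j-1}\subseteq A_j$.
Composing the two maps completes the induction.

By Proposition \ref{finite}, some $A_j$ equals $F$.
Hence the homology of $\Hom_R(F,R)$ is a single copy of $S$.
It lies in cohomological degree $\depth R$, since this is the grade of $S$.
\end{proof}

We can now prove the first of our main results.

\begin{thm}\label{thma}
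The following are equivalent:
\begin{enumerate}
\item[$(1)$] $R$ is a complete intersection;
\item[$(2)$] $k$ has a predual of finite complexity;
\item[$(3)$] there is an $\m$-primary ideal $I$ such that $R/I$ has finite complexity, $\Ext_R^i(R/I,R)$ is nonzero for only one $i$, and this module has a direct summand isomorphic to $k$.
\end{enumerate}
The module in $(2)$ is necessarily isomorphic to $k$, and the ideal in $(3)$ is necessarily $\m$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): The ring $R$ is Gorenstein, so $k$ is a predual of itself, and $k$ has finite complexity.

(2) $\Rightarrow$ (3): By Lemma \ref{cyclic}, a predual is isomorphic to $R/I$ with $I$ an $\m$-primary ideal.
This ideal has the required properties.

(3) $\Rightarrow$ (1): By Proposition \ref{large}(1), the map $R\to R/I$ is large.
By Proposition \ref{dual}, the only nonzero Ext module is isomorphic to $R/I$.
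It is indecomposable and has $k$ as a summand, so $I=\m$.
Thus $k$ has finite complexity, and $R$ is a complete intersection.

The last assertion has been shown along the way.
\end{proof}

\begin{cor}\label{cora}
Let $N$ be as in Question \ref{ll}.
If the Betti numbers of $N$ are bounded by a polynomial, then $R$ is an Artinian complete intersection and $N\cong k$.
\end{cor}

\begin{proof}
By Theorem \ref{thma}, the ring $R$ is a complete intersection and $N\cong k$.
Since $\Hom_R(k,R)\ne0$, it has depth zero, and hence it is Artinian.
\end{proof}

\section{Preduals over Koszul algebras}

In this last section $P$ is a commutative Koszul algebra over $k$.
That is, $P$ is standard graded and $\Ext_P^i(k,k)$ is concentrated in internal degree $-i$ for every $i$.
We let $R$ be the localization of $P$ at its irrelevant maximal ideal.

A predual $S$ of $k$ over $R$ need not come from a graded $P$-module.
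Nevertheless, Proposition \ref{large} transfers information from the grading of $P$ to the ring $S$.
The computation with Hilbert series below is a standard one; compare \cite{ABS}.

\begin{prop}\label{functional}
Let $S=R/I$ be a predual of $k$.
Then $\P_k^S(u)$ is a rational function, and
$$
\P_k^S(u)\,\P_k^S(u^{-1})=1.
$$
\end{prop}

\begin{proof}
Put $t=\depth R$.
We may identify $\Ext_R(k,k)$ with $\Ext_P(k,k)$, and $\Ext_R(k,R)$ with $\Ext_P(k,P)$.
By Proposition \ref{large}(2), the latter module is generated over $\Ext_P(k,k)$ by the one-dimensional space $\Ext_P^t(k,P)$.
Let $a$ be the internal degree of this space.
As $P$ is Koszul, we conclude that
\begin{equation}\label{strand}
\Ext_P^{t+i}(k,P)\text{ lies in internal degree }a-i\text{ and has dimension }\beta_i^S(k).
\end{equation}

Write $P$ as a quotient of a standard graded polynomial ring $Q$ in $n$ variables, and let $D=\RHom_Q(P,Q)$ be the graded dualizing complex of $P$.
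Let $h_P(u)$ be the Hilbert series of $P$.
Let $h_D(u)$ be the alternating sum of the Hilbert series of the homology modules of $D$.
Dualizing a finite graded free resolution of $P$ over $Q$ gives an equality of rational functions
\begin{equation}\label{hd}
h_D(u)=(-u)^{-n}\,h_P(u^{-1}).
\end{equation}

We have $P\cong\RHom_P(D,D)$, and $\RHom_P(k,D)\cong\RHom_Q(k,Q)$ is one-dimensional.
Hence
$$
\RHom_P(k,P)\cong\RHom_P(k\otimes_P^{\mathbf L}D,D)
$$
is the $k$-dual of $k\otimes_P^{\mathbf L}D$, up to shifts in homological and internal degree.
So by \eqref{strand} there are integers $p$ and $q$ such that the minimal graded free resolution of $D$ has the term $P(-q-i)^{\beta_i^S(k)}$ in homological degree $p+i$.
Only finitely many terms contribute to each internal degree.
Therefore
$$
h_D(u)=(-1)^p\,u^q\,\P_k^S(-u)\,h_P(u).
$$
Comparing this with \eqref{hd}, we obtain
$$
\P_k^S(-u)=\pm\,u^{-n-q}\,\frac{h_P(u^{-1})}{h_P(u)}.
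$$
Replacing $u$ by $u^{-1}$ turns the right-hand side into its reciprocal, and the assertion follows.
\end{proof}

\begin{cor}\label{denominator}
Let $S=R/I$ be a predual of $k$.
Suppose that $\P_k^S(u)=(1+u)^e/g(u)$ for some integer $e\ge0$ and some polynomial $g$.
Then $S=k$, and $R$ is Gorenstein.
\end{cor}

\begin{proof}
Proposition \ref{functional} gives
$$
g(u)\,g(u^{-1})=(1+u)^e(1+u^{-1})^e.
$$
Since $g(0)=1$, the only possible complex root of $g$ is $-1$.
Comparing the orders of vanishing at $-1$, we get $g(u)=(1+u)^e$.
Thus $\P_k^S(u)=1$, which means $S=k$.
Now $\Ext_R^i(k,R)=0$ for $i\gg0$, so $R$ is Gorenstein.
\end{proof}

The hypothesis on $\P_k^S(u)$ holds when the ring $S$ is a complete intersection or a Golod ring; see \cite{Avramov}.
It also holds for every Artinian local ring $S$ with $\edim S\le3$; see \cite[Theorem 2.1]{Avramov3}.
The last case yields our second main result.

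\begin{thm}\label{thmb}
Let $R$ be the localization of a Koszul algebra at its irrelevant maximal ideal, and assume $\edim R\le5$.
If $k$ has a predual, then $R$ is Gorenstein.
\end{thm}

\begin{proof}
By Lemma \ref{cyclic} and Proposition \ref{large}, the predual is an Artinian ring $S=R/I$, and $R\to S$ is large.
Let $r$ be the minimal number of generators of $I$.
Comparing the coefficients of $u$ in Proposition \ref{levin}(1), we find
$$
\edim S=\edim R-r.
$$
If $r\ge2$, then $\edim S\le3$, and Corollary \ref{denominator} applies.

It remains to treat the case $I=(y)$.
If $y=0$ or $y$ is $R$-regular, then $S$ has finite projective dimension, and we can use Theorem \ref{thma}.
Otherwise the annihilator $(0:y)\cong\Hom_R(S,R)$ is nonzero, so it is isomorphic to $k$.
Then there is an exact sequence
$$
0\to k\to R\xrightarrow{y}R\to S\to0.
$$
It gives $\Ext_R^i(k,R)\cong\Ext_R^{i+2}(S,R)=0$ for all $i>0$.
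Hence $R$ is Gorenstein.
\end{proof}

By the results above, a counterexample to Question \ref{ll} would be an Artinian quotient $S$ of infinite complexity such that $R\to S$ is large and $\I_R(u)=\P_k^S(u)$.
Over a Koszul algebra, this series would also satisfy the equation in Proposition \ref{functional}.
A negative answer to the following question would therefore remove the bound on the embedding dimension from Theorem \ref{thmb}.

\begin{ques}
Is there an Artinian local ring $S$, other than a field, whose Poincar\'e series is rational and satisfies $\P_k^S(u)\,\P_k^S(u^{-1})=1$?
\end{ques}

\end{document}
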